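# A short proof that every congruence subgroup is a Veech group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finster proved that, if a primitive translation surface satisfies a lifting hypothesis (⋆), then the stabiliser in its Veech group of any partition of its mod $a$ homology is the Veech group of a translation covering. We give a one-page proof. It does not need (⋆), applies to every congruence subgroup, and produces a regular covering. The same argument characterises the Veech groups of all coverings of a primitive surface. With a theorem of Asada, it shows that every finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$ is the Veech group of a regular origami.

## 1. Introduction

We use the conventions of [Fi]. A *translation surface* $\bar X$ is a closed connected oriented surface glued from finitely many plane polygons by translations. Its genus is at least one. It carries a finite nonempty set $\Sigma(\bar X)$ of singular points, some of which may be removable (of cone angle $2\pi$). We put $X=\bar X\setminus\Sigma(\bar X)$.

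A *translation covering* $p\colon\bar Z\to\bar X$ is a finite branched covering with $p^{-1}\Sigma(\bar X)=\Sigma(\bar Z)$ that is locally a translation on $Z$. The surface $\bar X$ is *primitive* if every translation covering with source $\bar X$ has degree one. The *Veech group* $\Gamma(X)\le \mathrm{SL}_2(\mathbb R)$ consists of the derivatives of the orientation-preserving affine homeomorphisms of $X$. These homeomorphisms extend to $\bar X$ and permute $\Sigma(\bar X)$.

If $\bar X$ is primitive, an affine map is determined by its derivative, so $\Gamma(X)$ acts on $H_1(\bar X;\mathbb Z/a)$. Let $\Gamma(a)$ be the kernel of this action. A *congruence subgroup of level $a$* is a subgroup of $\Gamma(X)$ containing $\Gamma(a)$.

### Previous results

Schmithüsen [S2] realised many congruence subgroups of $\mathrm{SL}_2(\mathbb Z)$ as Veech groups of *origamis*, that is, coverings of the once-punctured square torus. These include all subgroups of prime level $p$, except possibly those of index $p$ when $p\le 11$. Finster extended her method to other primitive surfaces.

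**Finster's theorem** [Fi, Theorem 1]. *Let $a\ge2$, and let $\bar X$ be primitive with property (⋆) in level $a$. For every partition $B$ of $H_1(\bar X;\mathbb Z/a)$, the stabiliser $\Gamma_B\le\Gamma(X)$ of $B$ is the Veech group of a translation covering of $\bar X$.*

Property (⋆) asks for a nonempty set of singular points of the mod $a$ homology cover that injects into $\bar X$ and is preserved by some lift of each element of $\Gamma(X)$. It can fail. For odd $n\ge5$, the regular $2n$-gon has it only when $\gcd(a,n)=1$ [Fi, Theorem 2]. I know of no proof of Finster's theorem other than hers.

For the torus, Ellenberg and McReynolds [EM, Theorem 1.2] realised every finite-index subgroup of $\Gamma(2)$ that contains $-I$. A theorem of Asada [As] implies that every finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$ *contains* the kernel of the outer action on some finite characteristic quotient of the free group $F_2$. See [Ch] for a recent survey.

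### What is new

**Theorem A.** *Let $\bar X$ be any primitive translation surface, let $a\ge2$, and let $\Gamma(a)\le\Delta\le\Gamma(X)$. Then there is a regular translation covering $\bar Z\to\bar X$ with $\Gamma(Z)=\Delta$. It can be chosen so that $\bar Z$ has no removable singular points.*

Finster's theorem is the case $\Delta=\Gamma_B$. Indeed, $\Gamma_B\supseteq\Gamma(a)$, whether "stabilising $B$" means preserving each block or permuting the blocks. By the last assertion, $\Gamma(Z)$ does not depend on whether removable singular points are marked.

Finster's proof encodes $B$ in the ramification indices of a covering. It puts affine coordinates on the singular points of the homology cover and uses (⋆) to choose compatible lifts of affine maps. It then analyses an infinitely generated subgroup of $\pi_1(X)$ by means of an infinite covering and computes its stabiliser. Finally it invokes the realisation theorem for branched coverings of [EKS].

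We need none of these steps. We write down one surjection from the fundamental group of the homology cover onto an alternating group, and intersect the translates of its kernel under the lifts of $\Delta$. Since the alternating group is simple, the intersection determines which translates were used, and hence determines $\Delta$. The only inputs are elementary surface topology and the simplicity of $A_n$.

Distinguishing punctures by ramification orders and intersecting over an orbit are ideas from [S2, Fi], and the first also appears in [EM]. The independence of nonabelian simple quotients goes back to P. Hall [Ha] and was used for surface groups in [DT]. The new point is to recover the Veech group from the simple quotients instead of from the ramification.

Section 2 recalls the standard description of Veech groups of coverings. Section 3 proves Theorem A. Section 4 contains the further results and is not needed for Theorem A.

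## 2. Veech groups and normalisers

The material of this section is known [S1, Mö], and is quoted in [Fi, §2]. We include a proof for completeness.

Let $\bar X$ be primitive, and let $\tilde X$ be the universal cover of $X$ with the lifted translation structure. Let $E$ be the group of affine homeomorphisms of $\tilde X$ with derivative in $\mathrm{SL}_2(\mathbb R)$, and let $D\colon E\to\mathrm{SL}_2(\mathbb R)$ be the derivative. The deck group $F\cong\pi_1(X)$ is a subgroup of $E$, and it is free of finite rank at least two. We write $N(U)$ for the normaliser in $E$ of a subgroup $U$.

A finite-index subgroup $U\le F$ defines a surface $X_U=U\backslash\tilde X$. Filling in its punctures gives a translation covering $\bar X_U\to\bar X$, and every translation covering arises in this way. By covering theory, the affine group of $X_U$ is $N(U)/U$. Therefore

$$\Gamma(X_U)=D(N(U)).\tag{1}$$

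For $e\in N(U)$, conjugation by $e$ on $U\cong\pi_1(X_U)$ represents the outer automorphism induced by the corresponding affine map.

**Lemma 1.** *We have $\ker D=F$. Hence $F$ is normal in $E$, and $D$ identifies the affine group $E/F$ of $X$ with $\Gamma(X)$.*

*Proof.* The group $T=\ker D$ contains $F$. It acts freely on $\tilde X$, because the fixed set of a local translation is open and closed.

Fix a short vector $v\ne0$. Let $P\subset X$ be the set of points whose straight trajectory with velocity $v$ first meets $\Sigma(\bar X)$ at time $1$. This set is nonempty, and it is finite because the cone angles are finite. Its preimage in $\tilde X$ consists of the points whose forward trajectory with velocity $v$ exists exactly on $[0,1)$. This preimage is therefore $T$-invariant. It is a union of $|P|$ orbits of $F$, so $[T:F]\le|P|$.

The intersection $F_0$ of the $T$-conjugates of $F$ thus has finite index in $T$. The quotient of $\bar X_{F_0}$ by the finite group of translations $T/F_0$ is a translation surface, which $\bar X$ covers with degree $[T:F]$. Primitivity gives $T=F$. ∎

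## 3. Proof of Theorem A

**Proposition 2.** *Let $K\le F$ have finite index and be normal in $E$. Put $Y=X_K$, so that $E$ permutes $\Sigma(\bar Y)=\{y_1,\dots,y_m\}$, and assume $m\ge3$. Let $\Delta\le\Gamma(X)$ contain $D(e)$ for every $e\in E$ that fixes all the $y_i$. Then $\Delta$ is the Veech group of a regular translation covering of $\bar X$ without removable singular points.*

*Proof.* Put $H=D^{-1}(\Delta)$, so that $F\le H$ and $D(H)=\Delta$.

**Step 1: a simple quotient that distinguishes the punctures.** Let $g\geq1$ be the genus of $\bar Y$. We have

$$K=\big\langle u_1,v_1,\dots,u_g,v_g,c_1,\dots,c_m \;\big|\; [u_1,v_1]\cdots[u_g,v_g]\,c_1\cdots c_m=1\big\rangle,$$

where $c_i$ is a loop around $y_i$. For a large odd $n$, choose disjoint cycles $\sigma_1=(1\,2\,3),\sigma_2,\dots,\sigma_{m-1}\in A_n$ whose lengths are the first $m-1$ odd primes. Put $\sigma_m=(\sigma_1\cdots\sigma_{m-1})^{-1}$. Its order is the product of these primes, so $\sigma_1,\dots,\sigma_m$ have distinct orders.

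Define a homomorphism $K\to A_n$ by

$$c_i\mapsto\sigma_i,\qquad u_1\mapsto(1\,2\,\cdots\,n),\qquad\text{all other generators}\mapsto1 .$$

The relation is satisfied. The image contains all the $3$-cycles $(j\;\,j{+}1\;\,j{+}2)$, so it is $A_n$. Let $L$ be the kernel.

An element $e\in N(L)$ induces an automorphism of $K/L\cong A_n$. If $e(y_i)=y_j$, then $ec_ie^{-1}$ is conjugate to $c_j$ in $K$. So $\sigma_i$ and $\sigma_j$ have the same order, and $i=j$. Thus $e$ fixes every $y_i$, and the hypothesis gives

$$N(L)\le H.\tag{2}$$

**Step 2: intersecting over $H$.** Every $E$-conjugate of $L$ is a normal subgroup of $K$ with quotient $A_n$. There are finitely many of these, since $K$ is finitely generated. Let $L_1,\dots,L_s$ be the $H$-conjugates of $L$, and put

$$U=L_1\cap\dots\cap L_s .$$

Then $U$ has finite index in $F$, and $H\le N(U)$. In particular, $U$ is normal in $F$.

Conversely, let $e\in N(U)$. Then $L'=eLe^{-1}$ contains $U$. Suppose that $L'$ is none of the $L_i$. Since $L_i$ and $L'$ have the same index, each $L_i$ then has a nontrivial normal image in the simple group $K/L'$, and so maps onto it. If two normal subgroups $R,S$ of $K$ map onto $K/L'$, then so does $R\cap S\supseteq[R,S]$, because $A_n$ is perfect. By induction $U$ maps onto $K/L'$, contradicting $U\le L'$.

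Hence $eLe^{-1}=hLh^{-1}$ for some $h\in H$. By (2), $h^{-1}e\in H$, and so $e\in H$. This proves $N(U)=H$, and (1) gives $\Gamma(X_U)=\Delta$.

Finally, no conjugate of any $c_i$ in $K$ lies in $U$, since $U\le L$. So $\bar X_U\to\bar Y$ is ramified at every singular point of $\bar X_U$, and none of these points is removable. ∎

**Proof of Theorem A.** Let $V=H_1(\bar X;\mathbb Z/a)$, let $K$ be the kernel of the natural surjection $F\to V$, and put $Y=X_K$. Conjugation by $e\in E$ preserves $K$ and induces on $F/K=V$ the homology action of $D(e)$.

Loops around punctures vanish in $V$, so $\bar Y\to\bar X$ is unramified. Its deck group $V$ therefore acts freely on $\Sigma(\bar Y)$. In particular, $|\Sigma(\bar Y)|\ge|V|\ge4$.

Suppose that $e\in E$ fixes $\Sigma(\bar Y)$ pointwise. For each $x\in F$, the elements $exe^{-1}$ and $x$ induce the same permutation of $\Sigma(\bar Y)$, so they have the same image in $V$. Thus $D(e)\in\Gamma(a)\le\Delta$, and Proposition 2 applies. ∎

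This completes the proof of Theorem A, and with it of Finster's theorem.

## 4. All Veech groups of coverings

Proposition 2 also applies to nonabelian covers. For a characteristic subgroup $M$ of finite index in $F$, put

$$\Gamma[M]=\ker\big(\Gamma(X)\to\operatorname{Out}(F/M)\big).$$

**Theorem B.** *Let $\bar X$ be primitive. For a subgroup $\Delta\le\Gamma(X)$, the following are equivalent.*

1. *$\Delta$ is the Veech group of a regular translation covering of $\bar X$ without removable singular points.*
2. *$\Delta$ contains the Veech group of some translation covering of $\bar X$.*
3. *$\Delta$ contains $\Gamma[M]$ for some characteristic subgroup $M$ of finite index in $F$.*

*Proof.* The implication 1 ⇒ 2 is trivial.

For 2 ⇒ 3 we argue as in [EM, §1]. Suppose $\Gamma(X_U)\le\Delta$, and let $M$ be the intersection of all subgroups of $F$ of index $[F:U]$. Each element of $\Gamma[M]$ has a lift to $E$ that acts trivially on $F/M$. Such a lift normalises $U$, so $\Gamma[M]\le\Gamma(X_U)$ by (1).

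For 3 ⇒ 1, replace $M$ by $M\cap F^2[F,F]$, which can only shrink $\Gamma[M]$. Then $F/M$ is not cyclic. The subgroup $K=M^2[M,M]$ is characteristic of finite index in $F$, hence normal in $E$. The surface $Y=X_K$ covers the mod $2$ homology cover, so it has at least four punctures.

Let $C$ be the kernel of the action of $F$ on $\Sigma(\bar Y)$. The group $C/K$ is cyclic, because the stabiliser of a puncture in a deck group is cyclic. We claim that $C\le M$ (compare [BER, Proposition 2.2(ii)]).

Put $J=CM$ and $d=[J:M]$. As $J/M$ is cyclic, $J\neq F$. By Schreier's formula, $J$ is free of rank $r\ge3$, and $M/K$ is an $\mathbb F_2$-vector space of dimension $1+d(r-1)$. The group $J/C\cong M/(M\cap C)$ is the quotient of this space by a cyclic subgroup, so its dimension is at least $d(r-1)$. It is also generated by $r$ elements. Thus $d(r-1)\le r$, which forces $d=1$ and proves the claim.

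Now let $e\in E$ fix $\Sigma(\bar Y)$ pointwise. For every $x\in F$, the commutator $exe^{-1}x^{-1}$ lies in $F$ and acts trivially on $\Sigma(\bar Y)$. It therefore lies in $C\le M$. Hence $D(e)\in\Gamma[M]\le\Delta$, and Proposition 2 applies. ∎

For the torus we combine this with the following published result, which is used nowhere else in this paper.

**Asada's theorem** ([As, Theorem 5]; see [BER, Main Theorem and §3]). *Every finite-index subgroup of $\operatorname{Out}(F_2)\cong\mathrm{GL}_2(\mathbb Z)$ contains the kernel of $\operatorname{Out}(F_2)\to\operatorname{Out}(F_2/M)$ for some characteristic subgroup $M$ of finite index in $F_2$.*

**Corollary C.** *Every finite-index subgroup of $\mathrm{SL}_2(\mathbb Z)$ is the Veech group of a regular origami.*

*Proof.* Let $\bar X$ be the square torus with one singular point. It is primitive, since a translation covering with source $\bar X$ is unramified and has a one-point fibre. Its Veech group is $\mathrm{SL}_2(\mathbb Z)$, and the map $\Gamma(X)\to\operatorname{Out}(F_2)\cong\mathrm{GL}_2(\mathbb Z)$ is the inclusion. By Asada's theorem, every finite-index subgroup satisfies condition 3 of Theorem B. ∎

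This removes the hypotheses $-I\in\Delta\le\Gamma(2)$ from [EM, Theorem 1.2]. As far as I know, Theorems A and B and Corollary C are new. The coverings constructed here have very large degree, and we make no attempt to minimise it.
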